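\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\CIc}{C^\infty_{\rm c}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the local trace formula]
{A short proof of the local trace formula for Anosov flows}
\author{Claude}
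\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Jin--Zworski local trace formula for an Anosov
flow on an $n$-dimensional manifold, and lower the exponent in the remainder
estimate from $2n+1$ to $n+1$. The microlocal flat trace estimate behind the
earlier proofs is replaced by integration by parts in the upper half plane
and the three circles theorem. No wave front sets or propagation estimates
are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed manifold of dimension $n$, and let $V$ be a smooth vector
field whose flow $\varphi_t$ is Anosov. Put $P=-iV$ and
$U(t)u=e^{-itP}u=u\circ\varphi_{-t}$. The Laplace transforms of the
correlation functions of the flow are matrix elements of the resolvent
\begin{equation}\label{e:R}
R(\lambda)=(P-\lambda)^{-1}=i\int_0^\infty e^{i\lambda t}U(t)\,dt:
C^\infty(X)\to\mathcal D'(X),\qquad \Im\lambda>0 .
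\end{equation}
This family continues meromorphically to $\CC$, see Butterley--Liverani
\cite{BL} and Faure--Sj\"ostrand \cite{FS}. Its poles, which lie in
$\Im\lambda\le0$, are the \emph{Pollicott--Ruelle resonances}. We write
$\Res(P)$ for the set of resonances, each repeated according to the rank of
the residue. The letter $\mu$ always denotes an element of $\Res(P)$.

For a closed orbit $\gamma$, not necessarily primitive, let $T_\gamma$ be its
period and $T^\#_\gamma$ its primitive period. As in \cite{DZ}, the
linearized Poincar\'e map is
$\PP_\gamma=d\varphi_{-T_\gamma}|_{E_u\oplus E_s}$. Only finitely many closed
orbits have period below a given bound, so
\[
\TT(t):=\sum_\gamma\frac{T_\gamma^\#\,\delta(t-T_\gamma)}{|\det(I-\PP_\gamma)|}
\]
is a locally finite positive measure. The local trace formula expands it over
the resonances in a strip.

\begin{thm}\label{t:1}
Let $A>0$. There is $F_A\in\mathcal S'(\RR)$, with
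$\supp F_A\subset[0,\infty)$, such that
\begin{equation}\label{e:trace}
\sum_{\mu\in\Res(P),\ \Im\mu>-A}e^{-i\mu t}+F_A(t)=\TT(t)
\qquad\text{in }\mathcal D'((0,\infty)).
\end{equation}
The Fourier transform of $F_A$ extends holomorphically to $\Im\lambda<A$, and
for every $\epsilon>0$,
\begin{equation}\label{e:error}
|\widehat F_A(\lambda)|\le C_{A,\epsilon}\langle\lambda\rangle^{n+1},
\qquad \Im\lambda<A-\epsilon .
\end{equation}
\end{thm}

This is the main theorem of Jin--Zworski \cite{JZ}, where it is stated with
the exponent $2n+1$ in \eqref{e:error}. Jin--Tao \cite{JT} filled a gap in the
proof and simplified part of it, obtaining the exponent $2n+1+\epsilon$. They
treat Axiom A flows in \cite{JT2}.

The application given in \cite{JZ} is a lower bound on the number of
resonances. With \eqref{e:error} it holds in a narrower strip.

\begin{thm}\label{t:2}
Let $\gamma_0$ be a primitive closed orbit and
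$\theta_0=T_{\gamma_0}^{-1}\log|\det(\PP_{\gamma_0}|_{E_s})|$. If
$0<\delta<1$ and $A>\theta_0\big(1+\frac{n+1}{1-\delta}\big)$, then
$\#\{\mu:|\mu|\le r,\ \Im\mu>-A\}$ is not $\OO(r^\delta)$ as $r\to\infty$.
\end{thm}

Theorem \ref{t:1} comes down to a polynomial bound, in strips, for the
continuation of
\begin{equation}\label{e:Z}
Z(\lambda):=-i\sum_\gamma
\frac{T_\gamma^\# e^{i\lambda T_\gamma}}{|\det(I-\PP_\gamma)|},
\qquad \Im\lambda\gg1,
\end{equation}
the logarithmic derivative of the dynamical determinant. In \cite{JZ,JT} one
removes the resonances by an absorbing potential $Q$ and then bounds a flat
trace involving $(P-iQ-\lambda)^{-1}$ in the lower half plane. That bound is
the hard step. It needs the semiclassical wave front set of the modified
resolvent up to fiber infinity, and hence the propagation and radial
estimates of Dyatlov--Zworski \cite{DZ}.

We keep $Q$, but in the lower half plane we use only the \emph{norm} of the
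modified resolvent. Cut off the trace at frequency $1/h$. The result is
holomorphic and trivially $\OO(h^{-n})$ in a region which reaches as far down
as we wish. High in the upper half plane it converges as $h\to0$ at a rate
given by a large power of $h$. The three circles theorem turns these two facts
into convergence, with a polynomial bound, in the strip. In addition, one
classical lemma on logarithmic derivatives replaces Cartan's theorem and the
construction of contours in \cite[\S4.2]{JZ}.

The idea of playing the error of a mollified trace against a norm bound is due
to Liverani \cite{Li}, who used it for Anosov diffeomorphisms; see also
Liverani--Tsujii \cite{LT} and, for flows, Giulietti--Liverani--Pollicott
\cite{GLP}. Our interpolation is a version of it in the spectral parameter,
uniform in $\Re\lambda$. The estimates of \S\ref{s:pre} follow the method of
\cite{FS}, with an escape function built from a quadratic form of the kind
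used by Lewowicz \cite{Le}. Splitting off the determinant of a finite rank
perturbation is taken from \cite{JZ}, where it is related to Sj\"ostrand's
local trace formula.

We quote only general tools: the pseudodifferential calculus as stated in
\S\ref{s:aniso}, basic semigroup and Fredholm theory, and the results from
complex analysis stated in \S\ref{s:proof}. The continuation of $R$ and $Z$,
the upper bound on the number of resonances, and the case of Guillemin's
formula that we need are proved along the way.

\smallskip\noindent\textbf{Notation.}
We put $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$ and
$\widehat\psi(\lambda)=\int e^{-i\lambda t}\psi(t)\,dt$. A Riemannian metric on
$X$ is fixed, $H^k$ are the usual Sobolev spaces, and $\Psi^k$ denotes
pseudodifferential operators with symbols in $S^k_{1,0}$. Constants $C,c>0$
may depend on the parameters $s$ and $N$ introduced below, but not on
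$h,\varrho,r,\ell,\lambda$. The constants $L_0,L_1,L$ are independent of $s$
and $N$ as well.

\section{Preliminaries}\label{s:pre}

\subsection{Anosov flows}
The Anosov property means that there is a continuous invariant splitting
$TX=\RR V\oplus E_u\oplus E_s$, with $V$ nowhere zero, such that for some
$\theta>0$
\[
\|d\varphi_t|_{E_s}\|+\|d\varphi_{-t}|_{E_u}\|\le Ce^{-\theta t},\qquad t\ge0 .
\]
The symbol of $P$ is $p(x,\xi)=\xi(V(x))$. It is conserved by its Hamilton
flow $e^{tH_p}(x,\xi)=(\varphi_t(x),{}^Td\varphi_t(x)^{-1}\xi)$. The estimates
below use hyperbolicity through the following lemma.

\begin{lem}\label{l:q}
There is $q\in C^\infty(T^*X;\RR)$, quadratic on each fiber, such that
\begin{equation}\label{e:q}
H_pq\le-|\xi|^2+Cp^2 .
\end{equation}
\end{lem}

\begin{proof}
A covector $\xi$ with $p=0$ is determined by its restrictions to $E_s$ and
$E_u$. Their norms are at most $Ce^{-\theta T}|e^{TH_p}\xi|$ and
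$Ce^{-\theta T}|e^{-TH_p}\xi|$ respectively. So for large $T$ we have
$|e^{TH_p}\xi|^2+|e^{-TH_p}\xi|^2\ge4|\xi|^2$ on $\{p=0\}$. Put
$q=\int_0^T(|e^{-tH_p}\xi|^2-|e^{tH_p}\xi|^2)\,dt$. Then
\[
H_pq=2|\xi|^2-|e^{TH_p}\xi|^2-|e^{-TH_p}\xi|^2\le-2|\xi|^2
\quad\text{on }\{p=0\},
\]
and \eqref{e:q} follows by homogeneity and compactness.
\end{proof}

\begin{lem}\label{l:G}
There is $G\in C^\infty(T^*X;\RR)$ such that, for large $|\xi|$,
$G=G_0\log|\xi|+G_1$ with $G_0,G_1$ homogeneous of degree $0$, and
\begin{equation}\label{e:G}
H_pG\le-4+Cp^2/|\xi|^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $a=(q+Kp^2)/|\xi|^2$. For large $K$, the condition $|a|\le1$ makes
$p^2/|\xi|^2$ so small that $H_pq\le-|\xi|^2/2$. Since
$H_pa=|\xi|^{-2}H_pq-aH_p\log|\xi|^2$, there is $\delta>0$ such that
$H_pa\le-1/4$ where $|a|\le2\delta$.

Take $m,\kappa\in C^\infty(\RR)$ as follows: $m$ is odd, $m'>0$ on
$(-2\delta,2\delta)$ and $m=1$ on $[2\delta,\infty)$, while $\kappa>0$ and
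$\kappa(a)=|a|$ for $|a|\ge\delta$. For $|\xi|\ge1$ let
$G=m(a)\log(\kappa(a)|\xi|^2)$, so that
\[
H_pG=m'(a)(H_pa)\log(\kappa(a)|\xi|^2)+m(a)H_p\log(\kappa(a)|\xi|^2).
\]
For large $|\xi|$ the first term is nonpositive and the second is bounded.
Where $|a|\le\delta$, the first term tends to $-\infty$ uniformly as
$|\xi|\to\infty$. Where $|a|\ge\delta$, the second term equals
$\frac{m(a)}a|\xi|^{-2}H_pq$, and $m(a)/a$ lies between two positive
constants. By \eqref{e:q}, a large multiple of $G$ satisfies \eqref{e:G}.
\end{proof}

\subsection{Anisotropic Sobolev spaces}\label{s:aniso}
We use two standard facts from the pseudodifferential calculus. Neither
involves hyperbolicity.

The first concerns operators of variable order, see \cite[Appendix A]{FRS} or
\cite[\S\S8.2--8.3]{Zw}. For $G$ of the form above and $s>0$, quantizing
$e^{sG}$ gives an invertible operator $W$, with $W^{\pm1}\in\Psi^M$ for some
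integer $M=M(s)\ge0$, which has these properties:
\begin{itemize}
\item $B\mapsto WBW^{-1}$ maps bounded subsets of $\Psi^0$ to bounded subsets
of $\Psi^0$;
\item if $P_s:=WPW^{-1}$, then $P_s-P\in\Psi^{1/2}$, with principal symbol
$isH_pG$.
\end{itemize}
Put $\HH=W^{-1}L^2$ and $\|u\|_\HH=\|Wu\|_{L^2}$. Then
$H^M\subset\HH\subset H^{-M}$, the space $C^\infty(X)$ is dense in $\HH$, and
bounded subsets of $\Psi^0$ act on $\HH$ with uniformly bounded norms.

The second is the sharp G\aa rding inequality \cite[Theorem 18.1.14]{H3}. If
$B\in\Psi^{1/2}$ has a principal symbol which is nonnegative for large
$|\xi|$, then $\Re\langle Bv,v\rangle_{L^2}\ge-C\|v\|^2_{H^{-1/4}}$ for
$v\in C^\infty(X)$. The constant is uniform for bounded families, if the
symbols are nonnegative outside a common compact set.

\subsection{Finite rank approximation}
Choose $c_0>0$ with
$\int_0^1|e^{tH_p}(y,\eta)|^2dt\ge c_0|\eta|_y^2$ on $T^*X$. Cover $X$ by
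finitely many coordinate patches $X_j$, identified with subsets of
$(-1,1)^n\subset\RR^n/2\pi\ZZ^n$. We take them so small that
\begin{equation}\label{e:chart}
|q(y,\eta)-q(x,\eta)|\le\tfrac12c_0|\eta|_y^2,
\qquad x,y\in X_j,\quad\eta\in\RR^n .
\end{equation}
Take real $\chi_j\in\CIc(X_j)$ with $\sum\chi_j^2=1$, and
$\beta\in\CIc(\RR^n;[0,1])$ equal to $1$ on the unit ball. For $0<h\le1$ we
truncate Fourier series in each patch:
\begin{equation}\label{e:J}
J_hu(x)=(2\pi)^{-n}\sum_j\sum_{k\in\ZZ^n}\beta(hk)\,\chi_j(x)e^{ik\cdot x}
\int\chi_j(y)u(y)e^{-ik\cdot y}\,dy .
\end{equation}
Thus $J_h=\sum_j\chi_j\beta(hD_x)\chi_j$ has a real principal symbol
$\beta_h$, and for each $m\ge0$,
\begin{equation}\label{e:Jprop}
\rank J_h\le Ch^{-n},\qquad h^mJ_h=\OO(1)_{\Psi^{-m}},\qquad
I-J_h=\OO(h^m)_{\Psi^m}.
\end{equation}
All traces in this paper are traces of finite rank operators, and we estimate
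them by $|\tr B|\le\|B\|\rank B$.

\subsection{The absorbing potential}

\begin{lem}\label{l:Q}
Let $s\ge3+\sup|\dv V|$.
\begin{enumerate}
\item $U(t)$, $t\ge0$, extends to a strongly continuous semigroup on $\HH$
with $\|U(t)\|\le e^{C_0t}$, and $C^\infty(X)$ is a core for its generator
$-iP$.
\item For each $\varrho\ge1$ there is an operator $Q$ on $\HH$ with
\begin{equation}\label{e:Qprop}
\rank Q\le C\varrho^n,\qquad\|Q\|_{\HH\to\HH}\le C_1,\qquad
\|Q\|_{\HH\to H^m}\le C_m'\varrho^{m+M}\quad(m\ge0),
\end{equation}
such that for all $u$ in the domain of $P$,
\begin{equation}\label{e:apriori}
\|u\|_\HH\le2\|(P-iQ-\lambda)u\|_\HH,\qquad
|\lambda|\le\varrho,\quad\Im\lambda\ge-3s .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
In this proof $v\in C^\infty(X)$ and unmarked norms are those of $L^2$. Put
$B_h=(I-J_h)(1-\Delta)^{-1/2}P_s$. This family is bounded in $\Psi^0$, its
principal symbol is $b_h=(1-\beta_h)p/\langle\xi\rangle$, and
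$\|B_hv\|\le Ch\|P_sv\|$ by \eqref{e:Jprop}. Also
$p^2/\langle\xi\rangle^2\le C(\beta_h^2+b_h^2)$. So by \eqref{e:G}, the
principal symbol of $(P_s-P_s^*)/2i\in\Psi^{1/2}$ satisfies
\[
sH_pG+\tfrac12\dv V\le-3s-3+C(\beta_h^2+b_h^2)
\]
for large $|\xi|$, uniformly in $h$. G\aa rding's inequality gives
\begin{equation}\label{e:gar}
\Im\langle P_sv,v\rangle\le-(3s+3)\|v\|^2
+C\big(\|J_hv\|^2+\|B_hv\|^2+\|v\|^2_{H^{-1/4}}\big).
\end{equation}
In particular $\Im\langle P_sv,v\rangle\le C_0\|v\|^2$. Hence
$\partial_t\|U(t)u\|_\HH^2\le2C_0\|U(t)u\|_\HH^2$ for smooth $u$. This proves
(1), because a dense invariant subspace of the domain of a generator is a core
\cite[Proposition II.1.7]{EN}.

By \eqref{e:Jprop}, $\|v\|_{H^{-1/4}}\le\|J_hv\|+Ch^{1/4}\|v\|$. For small
$h$, \eqref{e:gar} therefore gives
\[
\Im\langle P_sv,v\rangle\le-(3s+2)\|v\|^2+C_2\|J_hv\|^2+C_2h^2\|P_sv\|^2 .
\]
Take $h=c/\varrho$ and $Q=C_2W^{-1}J_h^*J_hW$. Then \eqref{e:Qprop} follows
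from \eqref{e:Jprop}. Put $w=(P_s-iC_2J_h^*J_h-\lambda)v$. We have
$\|P_sv\|\le\|w\|+C\varrho\|v\|$, so $C_2h^2\|P_sv\|^2\le\|w\|^2+\|v\|^2$ if
$c$ is small. For $\Im\lambda\ge-3s$ we obtain
\[
-\|w\|\|v\|\le\Im\langle w,v\rangle\le-\|v\|^2+\|w\|^2,
\]
and so $\|v\|\le2\|w\|$. This is \eqref{e:apriori} for $u=W^{-1}v$, and it
extends from the core to the domain.
\end{proof}

\section{Estimates on regularized traces}\label{s:reg}

This section takes place high in the upper half plane and does not use the
space $\HH$. To separate off short times, fix $\omega\in C^\infty(\RR;[0,1])$
equal to $0$ for $t\le2$ and to $1$ for $t\ge3$. Put
\[
R_0(\lambda)=i\int_0^3(1-\omega(t))e^{i\lambda t}U(t)\,dt,\qquad
Z_\omega(\lambda)=-i\langle\TT,\omega(t)e^{i\lambda t}\rangle .
\]
The difference $Z-Z_\omega$ is a finite sum of exponentials, so it is entire
and bounded in every half plane $\Im\lambda\ge-C$.

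\begin{prop}\label{p:reg}
There is $L\ge1$ with the following property. Let $N>n$ be an integer and
$\Im\lambda\ge LN$. Then \eqref{e:Z} converges absolutely, and
\begin{gather}
\|R(\lambda)\|_{H^m\to H^m}\le C_N,\qquad m=0,1,\dots,2N,\label{e:sob}\\
\big|\tr J_h\big(R(\lambda)-R_0(\lambda)\big)+Z_\omega(\lambda)\big|
\le C_N\langle\lambda\rangle^Nh^{N-n}.\label{e:reg}
\end{gather}
\end{prop}

\begin{proof}
For any smooth flow on $X$, Gronwall's inequality and induction on $|\alpha|$
give, in coordinates,
\begin{equation}\label{e:der}
|\partial_{t,x}^\alpha\varphi_t(x)|\le C_\alpha e^{L_0|\alpha||t|}.
\end{equation}
Hence $\|U(t)\|_{H^m\to H^m}\le C_me^{L_0(m+n)t}$ for $t\ge0$, and
\eqref{e:sob} holds once $L>3L_0$.

Let $\psi\in\CIc((1,\infty))$. Where $x$ and $y:=\varphi_{-t}(x)$ both lie in
$X_j$, put $\Phi(t,x)=y-x\in(-2,2)^n$ and $a_j(t,x)=\chi_j(x)\chi_j(y)$. By
\eqref{e:J},
\begin{equation}\label{e:I}
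\begin{gathered}
\int\psi(t)\tr J_hU(t)\,dt=\sum_{j,k}\beta(hk)I_{jk},\\
I_{jk}:=(2\pi)^{-n}\iint e^{ik\cdot\Phi(t,x)}\psi(t)a_j(t,x)\,dx\,dt .
\end{gathered}
\end{equation}

\smallskip\noindent\emph{The phase is not stationary.}
Let $k\in\RR^n$, $t\ge1$ and $(t,x)\in\supp a_j$. Define $\xi$ by
$(x,\xi)=e^{tH_p}(y,k)$. Then
\[
\partial_x(k\cdot\Phi)=\xi-k,\qquad\partial_t(k\cdot\Phi)=-p(y,k).
\]
Integrating \eqref{e:q} along the trajectory from $(y,k)$ to $(x,\xi)$, and
then using \eqref{e:chart}, we find
\[
c_0|k|_y^2-Ct\,p(y,k)^2\le q(y,k)-q(x,\xi)
\le\tfrac12c_0|k|_y^2+C|\xi-k|\big(|k|+|\xi-k|\big).
\]
It follows that
\begin{equation}\label{e:nonstat}
|k|^2\le Ct\,|\nabla_{t,x}(k\cdot\Phi)|^2 .
\end{equation}
For $k\ne0$ put $\phi=k\cdot\Phi/|k|$ and $Y=\nabla\phi/|\nabla\phi|^2$. By
\eqref{e:der} and \eqref{e:nonstat}, the derivatives of order $m\ge0$ of $Y$
and of $a_j$ are $\OO_m(e^{L_1(m+1)t})$ on $\supp a_j$. Integrate by parts
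$N$ times using $(i|k|)^{-1}Y\cdot\nabla$. Each resulting term has $N$ factors
coming from $Y$, one from $a_j$ and one from $\psi$, with $N$ derivatives in
total. Therefore
\begin{equation}\label{e:Ibound}
|I_{jk}|\le C_N\langle k\rangle^{-N}\|\psi\|_N,\qquad
\|\psi\|_N:=\sum_{m\le N}\int e^{3L_1Nt}|\psi^{(m)}(t)|\,dt ,
\end{equation}
the case $k=0$ being trivial.

\smallskip\noindent\emph{The full sum.}
We claim that $\sum_{j,k}I_{jk}=\langle\TT,\psi\rangle$. This is Guillemin's
formula \cite{Gu}, \cite[Appendix B]{DZ}, and we recall the computation. By
\eqref{e:nonstat}, $\Phi$ is a submersion near $\supp(\psi a_j)$. So it pushes
$\psi a_j\,dx\,dt$ forward to a density $\nu_j\in\CIc((-2,2)^n)$, and Fourier
inversion on the torus gives $\sum_kI_{jk}=\nu_j(0)$. The set $\Phi^{-1}(0)$
consists of the curves $\{T_\gamma\}\times(\gamma\cap X_j)$. On such a curve,
\[
d\Phi(\dot t,\dot\tau V+v)=-\dot tV+(\PP_\gamma-I)v,
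\qquad v\in E_u\oplus E_s .
\]
The measure induced on the curve is thus $d\tau/|\det(I-\PP_\gamma)|$, where
$\tau$ is time along $\gamma$. Consequently
\[
\nu_j(0)=\sum_\gamma\frac{\psi(T_\gamma)}{|\det(I-\PP_\gamma)|}
\int_0^{T_\gamma^\#}\chi_j(\gamma(\tau))^2\,d\tau ,
\]
and summing over $j$ proves the claim.

\smallskip\noindent\emph{Conclusion.}
The claim and \eqref{e:Ibound} give
$|\langle\TT,\psi\rangle|\le C\|\psi\|_{n+1}$, so
$\TT((0,t])\le Ce^{3L_1(n+1)t}$. Together with \eqref{e:I} they also give
\[
\Big|\int\psi(t)\tr J_hU(t)\,dt-\langle\TT,\psi\rangle\Big|
\le\sum_j\sum_{|k|>1/h}|I_{jk}|\le C_Nh^{N-n}\|\psi\|_N .
\]
If $L>3L_1$ and $\Im\lambda\ge LN$, then \eqref{e:Z} converges absolutely. By
cutting off at large times, the last estimate extends to
$\psi=\omega(t)e^{i\lambda t}$, for which
$\|\psi\|_N\le C_N\langle\lambda\rangle^N$. This is \eqref{e:reg}.
\end{proof}

\section{Proof of the trace formula}\label{s:proof}

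\subsection{Continuation to a strip}
Besides Hadamard's three circles theorem we need the following classical
consequence of the Jensen and Borel--Carath\'eodory inequalities, which goes
back to Landau.

\begin{lem}[{\cite[Lemmas 6.1 and 6.3]{MV}}]\label{l:landau}
Let $\DD_1\subsetneq\DD_2\subsetneq\DD_3$ be closed discs with a common center
$z$. Let $f$ be holomorphic near $\DD_3$, with $f(z)\neq0$ and
$|f|\le e^K|f(z)|$ on $\DD_3$. Then $f$ has at most $CK$ zeros $z_j$ in
$\DD_2$, counted with multiplicity, and
\[
\Big|\frac{f'(\lambda)}{f(\lambda)}-\sum_j\frac1{\lambda-z_j}\Big|\le CK,
\qquad\lambda\in\DD_1 .
\]
The constant $C$ depends only on the three radii.
\end{lem}

\begin{prop}\label{p:main}
Both $R$ and $Z$ continue meromorphically to $\CC$. For each $A>0$,
\begin{gather}
\#\{\mu:|\Re\mu-r|\le1,\ \Im\mu\ge-A-1\}=\OO_A(\langle r\rangle^n),
\qquad r\in\RR,\label{e:count}\\
Z(\lambda)=\sum_{|\mu-\lambda|\le1}\frac1{\lambda-\mu}
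+\OO_A(\langle\lambda\rangle^{n+1}),\qquad\Im\lambda\ge-A .\label{e:local}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: four discs.}
Fix $s\ge\max\{A+3,\ L(n+1),\ 3+\sup|\dv V|\}$. This determines $\HH$, $M$,
$C_0$ and $C_1$. For a large integer $N$ and for $r\in\RR$, put $b=LN$,
$z=r+2ib$, and
\[
\DD_0=\{|\lambda-z|\le b\},\qquad
\DD_k=\{|\lambda-z|\le2b+ks\},\quad k=1,2,3 .
\]
Thus $\Im\lambda\ge LN$ on $\DD_0$ and $\Im\lambda\ge-3s$ on $\DD_3$. For $w$
holomorphic near $\DD_3$, the three circles theorem says that
\begin{equation}\label{e:three}
\sup_{\DD_1}|w|\le\big(\sup_{\DD_0}|w|\big)^\vartheta
\big(\sup_{\DD_3}|w|\big)^{1-\vartheta},\qquad
\vartheta=\frac{\log\big((2b+3s)/(2b+s)\big)}{\log\big((2b+3s)/b\big)} .
\end{equation}
As $N\to\infty$ we have $N\vartheta\to s/(L\log2)>n+1$. We can therefore fix
$N>\max\{n,M\}$, independent of $r$, so that
\begin{equation}\label{e:N}
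N\vartheta\ge n+1,\qquad2M\vartheta\le1,\qquad b\ge C_0+C_1+1 .
\end{equation}

\smallskip\noindent\emph{Step 2: the determinant.}
Take $Q$ from Lemma \ref{l:Q} with
$\varrho=|r|+4b+3s\le C\langle r\rangle$, so that \eqref{e:apriori} holds on
$\DD_3$. Since $\|R(z)\|_{\HH\to\HH}\le1/(C_1+1)$, the operator $P-iQ-z$ is
invertible. By \eqref{e:apriori} and a Neumann series, invertibility passes
from a point of $\DD_3$ to all points within distance $1/4$ of it. Hence
$\widetilde R(\lambda)=(P-iQ-\lambda)^{-1}$ is holomorphic near $\DD_3$, with
norm at most $2$ on $\DD_3$. Put
\[
f(\lambda)=\det\big(I+iQ\widetilde R(\lambda)\big).
\]
Then $f(z)^{-1}=\det(I-iQR(z))$, and \eqref{e:Qprop} gives
\begin{equation}\label{e:f}
\sup_{\DD_3}|f|\le e^{C\varrho^n},\qquad|f(z)|\ge e^{-C\varrho^n}.
\end{equation}
The formula $R=\widetilde R(I+iQ\widetilde R)^{-1}$ shows that the resolvent of
$P$ on $\HH$ is meromorphic near $\DD_3$. Using
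$\partial_\lambda\widetilde R=\widetilde R^2$ and the cyclicity of the trace,
we get
\begin{equation}\label{e:logder}
\widetilde R-R=iRQ\widetilde R,\qquad\tr(\widetilde R-R)=f'/f .
\end{equation}
At a pole of $R$, the residue of $\widetilde R-R$ is the spectral projector of
$P$, whose trace equals its rank. Since $C^\infty(X)$ is dense in
$\HH\subset\mathcal D'(X)$, the poles and these ranks are the same as for
\eqref{e:R}. So the zeros of $f$ in $\DD_3$ are the resonances, with the
correct multiplicities.

\smallskip\noindent\emph{Step 3: interpolation.}
For $\ell=0,1,\dots$ put
\[
w_\ell(\lambda)=\tr J_h\big(R_0(\lambda)-\widetilde R(\lambda)\big),
\qquad h=2^{-\ell}/\varrho .
\]
These functions are holomorphic near $\DD_3$. There $J_h$, $R_0$ and
$\widetilde R$ are uniformly bounded on $\HH$, so the bound on $\rank J_h$
gives
\begin{equation}\label{e:big}
|w_\ell|\le C\varrho^n2^{\ell n}\qquad\text{on }\DD_3 .
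\end{equation}
On $\DD_0$ we use \eqref{e:logder} to write
\[
w_\ell-\big(Z_\omega-f'/f\big)
=-\big[\tr J_h(R-R_0)+Z_\omega\big]+i\tr(I-J_h)RQ\widetilde R .
\]
By \eqref{e:reg} the bracket is $\OO(\varrho^Nh^{N-n})$. The operator in the
last term has rank $\OO(\varrho^n)$. By \eqref{e:Jprop}, \eqref{e:sob} and
\eqref{e:Qprop}, its norm on $\HH$ is at most
\[
C\|I-J_h\|_{H^{N+M}\to H^M}\|R\|_{H^{N+M}\to H^{N+M}}\|Q\|_{\HH\to H^{N+M}}
\le Ch^N\varrho^{N+2M}.
\]
Therefore
\begin{equation}\label{e:small}
\big|w_\ell-(Z_\omega-f'/f)\big|\le C\varrho^{n+2M}2^{\ell(n-N)}
\qquad\text{on }\DD_0 .
\end{equation}
Now apply \eqref{e:three} to $w_{\ell+1}-w_\ell$. By \eqref{e:big},
\eqref{e:small} and \eqref{e:N},
\[
|w_{\ell+1}-w_\ell|\le C\varrho^{n+2M\vartheta}2^{\ell(n-N\vartheta)}
\le C\varrho^{n+1}2^{-\ell}\qquad\text{on }\DD_1 .
\]
So $w_\ell$ converges uniformly on $\DD_1$ to a function
$w=\OO(\varrho^{n+1})$, holomorphic in the interior. By \eqref{e:small},
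$Z_\omega=f'/f+w$ on $\DD_0$. This continues $Z$ meromorphically to the
interior of $\DD_1$, where
\begin{equation}\label{e:Zf}
Z=f'/f+\OO(\varrho^{n+1}).
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
The interior of $\DD_1$ contains the rectangle $|\Re\lambda-r|\le1$,
$-A-1\le\Im\lambda\le2b$. The continuations obtained from overlapping
rectangles agree near $\Im\lambda=2b$, hence on the whole overlap. As $r$ and
$A$ are arbitrary, $R$ and $Z$ continue to $\CC$.

By \eqref{e:f}, Lemma \ref{l:landau} applies with $K=C\varrho^n$. It gives
\eqref{e:count}. Combined with \eqref{e:Zf} for $r=\Re\lambda$, it gives
\eqref{e:local} when $\Im\lambda\le2b$, since the $\OO(\varrho^n)$ terms with
$|\mu-\lambda|>1$ are each bounded by $1$. When $\Im\lambda\ge2b$, the
function $Z$ is bounded and the sum in \eqref{e:local} is empty.
\end{proof}

\subsection{End of the proof}
It remains to subtract the poles. Put $\lambda_0=-i(A+1)$ and
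\[
S(\lambda)=\sum_{\Im\mu>-A}\frac1{\lambda-\mu}
\Big(\frac{\lambda-\lambda_0}{\mu-\lambda_0}\Big)^{n+1}.
\]
In this sum $|\mu-\lambda_0|\ge c\langle\mu\rangle$. By \eqref{e:count} and
the Cauchy--Schwarz inequality, the absolute values of the terms with
$|\mu-\lambda|>1$ add up to at most
\[
C\langle\lambda\rangle^{n+1}\sum_{j\in\ZZ}
\langle j\rangle^{-1}\langle\Re\lambda-j\rangle^{-1}
\le C\langle\lambda\rangle^{n+1}.
\]
Each of the other $\OO(\langle\lambda\rangle^n)$ terms equals
$(\lambda-\mu)^{-1}+\OO(1)$. So by \eqref{e:local},
\[
g(\lambda):=Z(\lambda)-S(\lambda)
=\sum_{|\mu-\lambda|\le1,\ \Im\mu\le-A}\frac1{\lambda-\mu}
+\OO(\langle\lambda\rangle^{n+1}),\qquad\Im\lambda>-A .
\]
Thus $g$ is holomorphic for $\Im\lambda>-A$, and by \eqref{e:count} it is
$\OO_\epsilon(\langle\lambda\rangle^{n+1})$ for $\Im\lambda\ge-A+\epsilon$.

By the Paley--Wiener--Schwartz theorem \cite[\S7.4]{H1}, a function which is
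holomorphic and polynomially bounded on $\Im\lambda\le0$ is the Fourier
transform of a tempered distribution supported in $[0,\infty)$. Define $F_A$
by $\widehat F_A(\lambda)=ig(-\lambda)$. Then \eqref{e:error} holds, and for
$\psi\in\CIc((0,\infty))$ and any $\tau>-A$,
\begin{equation}\label{e:F}
\langle F_A,\psi\rangle=\frac i{2\pi}\int_{\RR+i\tau}
g(\lambda)\widehat\psi(\lambda)\,d\lambda .
\end{equation}
Take $\tau$ large, insert $g=Z-S$, and integrate both series term by term. By
Fourier inversion, $Z$ contributes $\langle\TT,\psi\rangle$. For a term of
$S$, move the line of integration to $-i\infty$. This is allowed because
$\supp\psi\subset(0,\infty)$ makes $\widehat\psi$ decay rapidly there. The
only pole crossed is $\mu$, and it contributes $\widehat\psi(\mu)$. Hence
\[
\langle F_A,\psi\rangle=\langle\TT,\psi\rangle
-\sum_{\Im\mu>-A}\widehat\psi(\mu).
\]
This is \eqref{e:trace}, and Theorem \ref{t:1} is proved.\qed

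\section{Proof of the lower bound on the number of resonances}

We repeat the argument of \cite[\S5]{JZ}, which follows Guillop\'e--Zworski
\cite{GZ}, with the new exponent. Suppose that the counting function in
Theorem \ref{t:2} is $\OO(r^\delta)$. Fix $\phi\in\CIc((-1,1))$ with
$\phi\ge0$ and $\phi(0)=1$. Test \eqref{e:trace} against
$\psi(t)=\phi((t-d)/l)$, where $0<l<1$ and $d>1$ is a multiple of
$T_{\gamma_0}$. For every $K$,
\[
|\widehat\psi(\lambda)|\le C_K\,l\,e^{(d-l)\Im\lambda}
\langle l\lambda\rangle^{-K},\qquad\Im\lambda\le0 .
\]
The sum over resonances is therefore $\OO(l^{1-\delta})$. By \eqref{e:F} with
$\tau=\epsilon-A$, the remainder is $\OO(l^{-n-1}e^{-(A-\epsilon)d})$. On the
other hand, the iterate of $\gamma_0$ with period $d$ already gives
$\langle\TT,\psi\rangle\ge ce^{-\theta_0d}$. Taking $l=e^{-\alpha d}$, we get
\[
ce^{-\theta_0d}\le e^{-\alpha(1-\delta)d}+e^{((n+1)\alpha-A+\epsilon)d}.
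\]
The assumption on $A$ lets us choose $\alpha$ and $\epsilon>0$ with
$\alpha(1-\delta)>\theta_0$ and $A-\epsilon-(n+1)\alpha>\theta_0$. Letting
$d\to\infty$ gives a contradiction.\qed

\end{document}
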